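\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{booktabs,enumitem}

\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\mh}{\widehat{m}}
\newcommand{\aD}{\overline{\rm D3}}

\title{The Gravitino Problem and the D3-Brane Tadpole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Qiu and Tye have proposed that a gravitino which is massive only inside the $\aD$-branes of a Type IIB brane world is expelled from them, so that the cosmological gravitino problem disappears. We determine when, and how fast, gravitinos can leave the branes in a general warped compactification. There are two main results.
(1) For any geometry and any profile of the mass term, an exact sum rule fixes the spread of the masses of the states that absorb the brane Goldstino. The spread is set by the backreaction of the branes on the warp factor. Probe branes therefore expel nothing, and escape requires Kaluza-Klein modes as light as the gravitino.
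(2) The density of such modes is limited by the D3 charge. For any number and shape of throats with total charge $N$ and isoperimetric constant $\Omega_5$, the mass-averaged escape rate is at most $7/2$ times $\pi^2N^2m_{3/2}^3/(16\Omega_5\Mp^2)$. A single AdS throat gives exactly this expression, and it saturates a companion dispersive inequality.
The charge needed for escape before nucleosynthesis is thus fixed to within a factor of two; for a TeV gravitino and conifold throats it is about $10^3$. If a throat with $N=10^4$ survives supersymmetry breaking, the gravitino imposes no limit on the reheating temperature in the whole range where the brane world description holds.}

\begin{document}
\maketitle

\section{Introduction}

If nature is locally supersymmetric, the hot early universe produces gravitinos. Their abundance grows linearly with the reheating temperature $T_R$, and they decay late because they interact with gravitational strength. For a mass $m_{3/2}$ between $300$ GeV and $3$ TeV, the decay products spoil big bang nucleosynthesis (BBN) unless~\cite{KKMY}
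\begin{equation}
\label{standard}
T_R\lesssim (0.2\text{--}3)\times10^6\,{\rm GeV}\;,
\end{equation}
depending on the superpartner spectrum (see ref.~\cite{KKMT} for an update). This is far below the $10^9$ GeV needed for standard thermal leptogenesis. A heavier gravitino decays earlier, but each decay still leaves a lightest superpartner (LSP), and these may exceed the dark matter density. Known remedies dilute the gravitinos after they are produced~\cite{Co,Georgilas}, or order the spectrum so that the late decays are invisible~\cite{Asaka,DeSimone}.

Qiu and Tye~\cite{QT} suggested a geometric remedy, their scenario (2). The minimal supersymmetric standard model (MSSM) lives on $\aD$-branes in a warped throat, and the Goldstino is an open string mode. They argue that the gravitino is then heavy inside the branes and almost massless outside, so that it is driven out like a photon from a superconductor. The argument rests on this analogy and on a one-dimensional model. It gives no rate for the actual geometry and no limit on $T_R$.

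Parts of this picture have been studied before. In five dimensions, a large boundary mass does repel the gravitino wavefunction~\cite{GP,BFZ,GR}, and the brane Goldstino is shared among the Kaluza-Klein (KK) tower~\cite{DDP}. In ten dimensions, the localization of light gravitinos in throats was estimated in ref.~\cite{Burgess}. Massive particles on a brane can leak into an infinite AdS space~\cite{DRT}. The absorption of bulk waves by a stack of D3-branes is fixed by its central charge~\cite{Klebanov,GK}, and this has been used to estimate the transfer of energy between throats~\cite{HHN,HH}. These works treat particular geometries. General isoperimetric bounds are known for the spin-2 KK masses~\cite{Cheeger}, but a decay rate also requires the couplings of the modes.

Here we obtain statements that hold for every geometry. Let $\mh=e^{K/2}|W|/\Mp^2$ be the gravitino mass of four-dimensional supergravity. The results are the following.
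\begin{enumerate}[label=(\arabic*)]
\item Let $\lambda_k$ be the exact spin-$3/2$ mass eigenvalues, and let $Z_k$ be the fraction of the brane Goldstino absorbed by the state $k$. Then
\begin{equation}
\label{main1}
\sum_k Z_k\left(\frac{\mh}{\lambda_k}-1\right)^2=\frac{\overline{\delta h}}{6h_b}\;,
\end{equation}
where $\overline{\delta h}/h_b$ is the fractional change of the warp factor that the brane tension produces at the branes. So the gravitinos produced on probe branes are heavy. If all KK modes are heavier still, the gravitino is a stationary state, and the expulsion of ref.~\cite{QT} does not occur.

\item A gravitino can still leave through throats that contain light KK modes. We write its escape rate as $\Gamma=c(m_{3/2}^2)\,m_{3/2}^3/4\pi\Mp^2$, with $c(s)$ a spectral function of the geometry. Let the throats carry a total D3 charge $N$, distributed in any way among branes and fluxes. Then, for $s_0$ well below the compactification scale,
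\begin{equation}
\label{main2}
\frac1{s_0}\int_0^{s_0}c(s)\,ds\le\frac72\,c_N\;,\qquad c_N=\frac{\pi^3N^2}{4\Omega_5}\;.
\end{equation}
Here $\Omega_5$ is the isoperimetric constant of the unwarped metric, which for a Ricci-flat cone is the volume of the base. A single AdS throat has $c(s)=c_N$, so only the factor $7/2$ could be improved. We also prove a dispersive form of the bound which is sharp.
\end{enumerate}
Together these replace the proposal of ref.~\cite{QT} by a quantitative criterion: whether gravitinos can escape before BBN is decided by the D3 tadpole. In the extremal geometry the limit~\eqref{standard} is raised by four to five orders of magnitude, with no dilution and with the gravitino heavier than the MSSM LSP. This last conclusion assumes that a long throat survives supersymmetry breaking. We do not construct a compact vacuum in which it does.

Sec.~\ref{sec:model} sets up the model, and Sec.~\ref{sec:mass} derives the sum rule. The escape rate and its bound are in Sec.~\ref{sec:escape}, and the cosmology is in Sec.~\ref{sec:cosmo}. We close with remarks in Sec.~\ref{sec:remarks}. Appendix~\ref{app:proof} proves the bound, and appendix~\ref{app:widths} computes two decay widths.

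\section{Review of the Model}
\label{sec:model}

The background is a warped flux compactification~\cite{GKP} on a compact space $\Sigma$,
\begin{equation}
\label{metric}
ds^2=h^{-1/2}\eta_{\mu\nu}dx^\mu dx^\nu+h^{1/2}g_{mn}dy^mdy^n\;,\qquad
-\nabla^2h=2\kappa^2T_3\,\rho\;.
\end{equation}
Here $\kappa$ is the ten-dimensional gravitational coupling, $T_3=\sqrt\pi/\kappa$ is the D3 tension, and $\rho$ is the density of D3 charge. Derivatives and integrals refer to $g_{mn}$. Both D3-branes and imaginary self-dual fluxes give $\rho\ge0$. Their total charge is cancelled by O3-planes and seven-branes, and the largest known value of this tadpole is $75852$~\cite{KLRY}. We take $h>0$, ignoring the small regions near O-planes where supergravity fails. The reduced Planck mass is given by
\[
\kappa^2\Mp^2=V_w\equiv\int_\Sigma h\;.
\]

The profiles of the KK gravitons obey~\cite{BE}
\begin{equation}
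\label{modes}
-\nabla^2u_n=m_n^2\,h\,u_n\;,\qquad\int_\Sigma h\,u_nu_l=\delta_{nl}\;,
\end{equation}
with $u_0=V_w^{-1/2}$ and $0=m_0<m_1\le m_2\le\cdots$. Before supersymmetry is broken, the massless graviton has one partner $\psi_0$. Each massive graviton has two spin-$3/2$ partners $\psi_n$ and $\tilde\psi_n$, joined by a Dirac mass $m_n$. The field $\psi_n$ couples to the supercurrent of a brane with the same profile $u_n$ with which the graviton couples to its stress tensor. We regard $\psi_n,\tilde\psi_n$ as an orthonormal basis, on which the KK mass operator acts as
\[
D\psi_0=0\;,\qquad D\psi_n=m_n\tilde\psi_n\;,\qquad D\tilde\psi_n=m_n\psi_n\;.
\]

Now add the $\aD$-branes, with a bounded profile $b(y)\ge0$, $\int b=1$, of any shape and thickness. Following ref.~\cite{QT}, we suppose that the entire gravitino mass term sits on them. As in five-dimensional supergravity~\cite{GP,BFZ}, a brane superpotential gives a Majorana mass to the fields $\psi_n$ only. The full mass operator is
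\begin{equation}
\label{massop}
\mathcal M=D+B\;,\qquad
\langle\psi_n|B|\psi_l\rangle=\mh\,V_w\int_\Sigma b\,u_nu_l\;,\qquad B\tilde\psi_n=0\;.
\end{equation}
This defines the model. The normalization is fixed by $\langle\psi_0|B|\psi_0\rangle=\mh$. Note that $\mh$ is the \emph{average} of the local mass $\mh V_wb/h$ over the warped volume. The small volume fraction of the branes is already contained in it and must not be applied a second time.

Brane matter couples, with strength $1/\Mp$, to the combination
\begin{equation}
\label{gvec}
g=\sum_{n\ge0}g_n\psi_n\;,\qquad g_n=\sqrt{V_w}\int_\Sigma b\,u_n\;,\qquad g_0=1\;.
\end{equation}
Finally, $p$ antibranes have energy $\mathcal T/h$ per unit volume, with $\mathcal T=2pT_3$. As in ref.~\cite{QT}, we tune the vacuum energy to zero,
\begin{equation}
\label{tuning}
F^2\equiv\frac{\mathcal T}{h_b}=3\mh^2\Mp^2\;,\qquad\frac1{h_b}=\int_\Sigma\frac bh\;.
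\end{equation}
For $\mh\ge100$ GeV this requires $\sqrt F\ge2\times10^{10}$ GeV.

\section{The Gravitino Mass}
\label{sec:mass}

\subsection{A Sum Rule}

Let $|k\rangle$ be the normalized eigenvectors of $\mathcal M$. Their eigenvalues $\lambda_k$ may have either sign, and the physical masses are $|\lambda_k|$. No eigenvalue vanishes. Indeed, if $\mathcal M$ annihilates a vector, the $\tilde\psi_n$ rows remove its components along $\psi_{n\ge1}$. The $\psi_0$ row then removes its component along $\psi_0$, and the other rows remove the rest.

Define $Z_k=|\langle k|\psi_0\rangle|^2$, so that $\sum_kZ_k=1$. Since $\mathcal M\psi_0=\mh g$, the coupling of the state $k$ to the branes is
\begin{equation}
\label{coupling}
|\langle k|g\rangle|^2=Z_k\,\frac{\lambda_k^2}{\mh^2}\;.
\end{equation}
At high energy its helicity-$1/2$ part couples with an extra factor $1/\sqrt3|\lambda_k|$. By~\eqref{tuning}, this gives the strength $\sqrt{Z_k}/F$. So $Z_k$ is the fraction of the brane Goldstino absorbed by that state.

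Now consider the vector
\[
v=\psi_0-\mh\sum_{n\ge1}\frac{g_n}{m_n}\,\tilde\psi_n\;.
\]
It satisfies $\mathcal Mv=\mh g-\mh\sum_{n\ge1}g_n\psi_n=\mh\psi_0$, and therefore $\langle k|v\rangle=x_k\langle k|\psi_0\rangle$ with $x_k=\mh/\lambda_k$. Evaluating $\langle\psi_0|v\rangle$ and $\|v-\psi_0\|^2$ in the two bases gives
\begin{equation}
\label{sumrule}
\sum_kZ_kx_k=1\;,\qquad
\sum_kZ_k(x_k-1)^2=\epsilon\equiv\mh^2\sum_{n\ge1}\frac{g_n^2}{m_n^2}\;.
\end{equation}
No expansion in the brane mass has been made.

The number $\epsilon$ has a simple meaning. Let $\delta h$ be the change of the warp factor that a source of tension $\mathcal T$ and profile $b$ would produce,
\[
-\nabla^2\delta h=2\kappa^2\mathcal T\left(b-\frac h{V_w}\right)\;,\qquad\int_\Sigma h\,\delta h=0\;,
\]
where the second term is the usual compensating background on a compact space. Expanding in the modes~\eqref{modes}, its average over the branes is
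\[
\overline{\delta h}=\int_\Sigma b\,\delta h=\frac{2\kappa^2\mathcal T}{V_w}\sum_{n\ge1}\frac{g_n^2}{m_n^2}=\frac{2\mathcal T}{\mh^2\Mp^2}\,\epsilon\;.
\]
The tuning~\eqref{tuning} now gives $\epsilon=\overline{\delta h}/6h_b$, which proves~\eqref{main1}. For example, a thin shell of small proper radius $l$ has $\epsilon\simeq(4\pi/3)\,g_sp\,\alpha'^2/l^4$. The condition $\epsilon\ll1$ is the probe condition, which is assumed whenever the branes are placed in a fixed background.

\subsection{No Expulsion}

The sum rule limits the share of light states. For any $\mu<\mh$, a state with $|\lambda_k|\le\mu$ has $|x_k-1|\ge\mh/\mu-1$, so
\begin{equation}
\label{light}
\sum_{|\lambda_k|\le\mu}Z_k\le\frac{\epsilon\,\mu^2}{(\mh-\mu)^2}\;.
\end{equation}
With $\mh=100$ GeV, placing half of the Goldstino in states lighter than $1$ keV would take $\epsilon\gtrsim5\times10^{15}$. In the same way, a fraction of at least $1-4\epsilon$ lies in states with masses between $2\mh/3$ and $2\mh$.

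We can say more when $\nu\equiv\mh/m_1<1$. In that case exactly one eigenvalue $\lambda_0$ lies between $0$ and $m_1$, and
\begin{equation}
\label{gap}
\frac{\mh}{1+\tilde\epsilon}\le\lambda_0\le\mh\;,\qquad Z_0\ge\frac1{1+\tilde\epsilon}\;,\qquad\tilde\epsilon=\frac\epsilon{(1-\nu)^2}\;.
\end{equation}
To see this, follow the eigenvalues of $D+tB$ from $t=0$ to $t=1$. They do not decrease, since $B\ge0$, and none vanishes for $t>0$. Only the one that starts at zero can therefore end in $(0,m_1)$, and all the others have $x_k\le\nu$. The mean of $x_k$ is $1$, so the remaining one has $x_0\ge1$. Next, \eqref{sumrule} gives
\[
0\le\sum_kZ_k(x_k-x_0)(x_k-\nu)=\epsilon-(x_0-1)(1-\nu)\;,
\]
which bounds $\lambda_0$ from below. Lastly,
\[
(1-\nu)^2\le Z_0^2(x_0-\nu)^2\le Z_0\sum_kZ_k(x_k-\nu)^2=Z_0\left[\epsilon+(1-\nu)^2\right]\;,
\]
which bounds $Z_0$.

In four dimensions, the thermal production rate through a gauge group with gaugino mass $M_a$ is proportional to $1+M_a^2/3\mh^2$~\cite{BBB}. By~\eqref{coupling}, this factor becomes $Z_0(\lambda_0^2+M_a^2/3)/\mh^2$ for the state $\lambda_0$. Its abundance is therefore at least $(1+\tilde\epsilon)^{-3}$ times the usual one. Being an eigenstate, it does not drift off the branes, and it eventually decays to brane matter. The gravitino problem remains.

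Ref.~\cite{QT} uses a Klein-Gordon equation with a position-dependent mass instead of~\eqref{massop}. The conclusion about the masses is the same. Take $H=-h^{-1}\nabla^2+\mh^2V_wb/h$, with eigenvalues $\omega_k^2$. For $\phi=\sum\phi_nu_n$, convexity gives $\langle\phi|H|\phi\rangle\ge\sum m_n^2\phi_n^2+\mh^2(\sum g_n\phi_n)^2$. The Cauchy-Schwarz inequality then gives $\phi_0^2\le(1+\epsilon)\langle\phi|H|\phi\rangle/\mh^2$. Choosing $\phi=H^{-1}u_0$ and using $\langle u_0|H|u_0\rangle=\mh^2$, we find
\[
\sum_k|\langle k|u_0\rangle|^2\left(\frac{\mh}{\omega_k}-\frac{\omega_k}{\mh}\right)^2\le\epsilon\;.
\]

\section{Escape into the Throats}
\label{sec:escape}

We have seen that a gravitino keeps its four-dimensional mass. It can leave the branes only by turning into a KK mode of nearly the same mass. Such light modes live in throats much deeper than the one containing the MSSM.

\subsection{The Escape Rate}

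Let $U\subset\Sigma$ be a region containing all these throats. It need not be connected. We take $b$ to be supported outside $U$, and we assume that the KK scale $m_{\rm KK}$ of the rest of the space is far above $\mh$. We also neglect $\epsilon$ and write $m=m_{3/2}=\mh$. This is an excellent approximation if the mass comes from the flux superpotential, which is spread over the bulk and has $\epsilon\sim m^2/m_{\rm KK}^2$. Modes of mass of order $m$ are then constant outside $U$, up to corrections of order $m^2/m_{\rm KK}^2$ which we drop.

Let $A=-h^{-1}\nabla^2$ on $U$, with Dirichlet boundary conditions and norm $\|f\|^2=\int_Uhf^2$. We define $c(s)\ge0$ as the spectral density of the constant function,
\begin{equation}
\label{Pi}
\Pi(Q^2)\equiv\int_Uh\,(A+Q^2)^{-1}1=\frac{\kappa^2}{8\pi^2}\int_0^\infty\frac{c(s)\,ds}{s+Q^2}\;.
\end{equation}
To find the gravitino propagator, solve $(\nabla^2+p^2h)u=b$, where $p^2$ is the squared four-momentum. The solution equals a constant $u_b$ outside $U$ and $u_b[1+p^2(A-p^2)^{-1}1]$ inside. Integrating the equation over $\Sigma$ gives $p^2\int hu=1$, so
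\[
\sum_{n\ge0}\frac{g_n^2}{p^2-m_n^2}=V_wu_b=\frac1{p^2\zeta(p^2)}\;,\qquad
\zeta(p^2)=1+\frac{p^2\,\Pi(-p^2)}{V_w}\;.
\]
Hence $\langle g|(p-D)^{-1}|g\rangle=1/p\zeta$. On modes that are constant across the branes, $B=m|g\rangle\langle g|$. Summing the insertions of $B$ gives
\begin{equation}
\label{prop}
\langle g|(p-\mathcal M)^{-1}|g\rangle=\frac1{p\,\zeta(p^2)-m}\;,\qquad
{\rm Im}\,\zeta(s+i0)=\frac{s\,c(s)}{8\pi\Mp^2}\;.
\end{equation}
Since $\zeta$ is very close to $1$, the pole lies at $p=m-i\Gamma/2$, with
\begin{equation}
\label{rate}
\Gamma=\frac{c(m^2)}{4\pi}\,\frac{m^3}{\Mp^2}\;.
\end{equation}
For throats of finite length $c(s)$ is a sum of delta functions. Eq.~\eqref{rate} is then the golden rule rate, to be averaged over a small range of masses. We shall bound precisely such averages.

\subsection{The Tadpole Bound}

We need only two properties of $U$.
\begin{itemize}
\item The D3 charge in $U$ is non-negative, with total $N$. It may consist of any number of stacks, smeared branes and fluxes, with no symmetry.
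\item The unwarped metric obeys an isoperimetric inequality: a subset of $U$ of volume $\Omega_5r^6/6$ has a boundary of area at least $\Omega_5r^5$.
\end{itemize}
The second property defines $\Omega_5$. For a region of a Ricci-flat cone over $X_5$ it holds with $\Omega_5={\rm Vol}(X_5)$~\cite{MR}. It holds with the same constant in any complete Ricci-flat manifold asymptotic to that cone~\cite{Brendle}. So $\Omega_5=\pi^3$ for flat space, and $\Omega_5=16\pi^3/27$ for the singular, resolved or deformed conifold. For a disjoint union one takes the smallest constant.

Let $h_0$ be the maximum of $h$ on $\partial U$, and define $R$ and $L$ by
\begin{equation}
\label{RL}
{\rm Vol}(U)=\frac{\Omega_5R^6}6\;,\qquad L^4=\frac{\kappa^2T_3N}{2\Omega_5}\;,\qquad\text{so that}\quad c_N=\frac{\pi^2\Omega_5L^8}{\kappa^2}\;.
\end{equation}
We compare $U$ with a single throat of the same charge. This is the region $r<R$ of a cone with base volume $\Omega_5$, with all the charge at the tip:
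\begin{equation}
\label{hsharp}
h^\#(r)=h_\infty+\frac{L^4}{r^4}\;,\qquad h_\infty=h_0-\frac{L^4}{R^4}\;.
\end{equation}
Let $c^\#(s)$ be its spectral function. Our main result consists of the two inequalities
\begin{align}
\int_0^\infty\frac{c(s)\,ds}{s+Q^2}&\le\int_0^\infty\frac{c^\#(s)\,ds}{s+Q^2}\qquad\text{for all }Q^2>0\;,\label{bound1}\\
\frac1{s_0}\int_0^{s_0}c(s)\,ds&\le\left[\frac{16}9\sqrt{\frac{19}5}+O(s_0\ln s_0)\right]c_N\;.\label{bound2}
\end{align}
They are proved in appendix~\ref{app:proof}. The first is an equality for the single throat, so it cannot be improved. The second isolates a single energy scale. Its error term depends only on $L$, $R$ and $h_0$, and not on the distribution of charge or the shape of the throats. The error is absent if $h_\infty\le0$, and otherwise it is suppressed by the ratio of $s_0$ to the squared compactification scale. The constant in~\eqref{bound2} is $3.466$, which gives~\eqref{main2}.

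An average is unavoidable here, since $c(s)$ can be arbitrarily large on a narrow resonance. The bound says that such masses are rare.

\subsection{A Single Throat}

Now take $h=L^4/r^4$ on the cone, and set $z=L^2/r$, so that $h\,r^5dr=-L^8dz/z^3$. The function $w=1-Q^2(A+Q^2)^{-1}1$ obeys $w''-3w'/z=Q^2w$, with $w=1$ at $z_R=L^2/R$. The decaying solution is $w=z^2K_2(Qz)/z_R^2K_2(q)$, where $q=Qz_R$. Using $(K_1/q)'=-K_2/q$ and $K_2=K_0+2K_1/q$,
\[
\Pi(Q^2)=\frac{\Omega_5L^8}{Q^2}\int_{z_R}^\infty\frac{dz}{z^3}\,(1-w)=\frac{\Omega_5L^8}2\,\frac{K_0(q)}{q^2K_2(q)}\;.
\]
We continue to $Q^2=-s-i0$ and use the Wronskian of the Bessel functions. With $\xi=\sqrt s\,z_R$, the result is
\begin{equation}
\label{cAdS}
c^\#(s)=\frac{16\,c_N}{\pi^2\xi^4\,|H_2^{(1)}(\xi)|^2}=c_N\left[1+O(\xi^2)\right]\;.
\end{equation}
Here $c_N$ is the central charge of the dual gauge theory~\cite{Gubser}, and \eqref{cAdS} is the familiar relation between absorption and the central charge~\cite{GK}. Appendix~\ref{app:widths} checks the normalization of~\eqref{rate} against free fields.

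We can now state the criterion. Escape by a time $t_*$ means $\Gamma t_*\ge1$. For the single throat this holds when
\begin{equation}
\label{Nstar}
N\ge N_*=\frac{4\Mp}\pi\sqrt{\frac{\Omega_5}{m^3t_*}}\simeq1.1\times10^3\left(\frac{\rm TeV}m\right)^{3/2}\left(\frac{0.1\,{\rm s}}{t_*}\right)^{1/2}\;,
\end{equation}
where the number is for the conifold. Conversely, take any geometry and evaluate $N_*$ at $m^2=s_0$. A gravitino with $m^2\le s_0$ escapes in time only if $c(m^2)\ge c_{N_*}$. By~\eqref{main2}, this happens on at most a fraction
\begin{equation}
\label{fraction}
\frac72\left(\frac N{N_*}\right)^2
\end{equation}
of the interval $0<m^2<s_0$. So no arrangement of branes and fluxes lowers the required charge by more than $\sqrt{7/2}\simeq1.9$, except for tuned values of the mass.

\section{The Gravitino Abundance}
\label{sec:cosmo}

Let us follow the gravitinos in the extremal geometry. We assume that the compactification contains a conifold throat of charge $N$, so $c_N=27N^2/64$, whose infrared scale is negligible. We also assume that reheating populates only the MSSM, and that the MSSM LSP $\chi$ is lighter than the gravitino.

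The gravitino lifetime and its branching ratio to the MSSM are
\begin{equation}
\label{tauB}
\tau\simeq1.2\,{\rm ms}\left(\frac{10^4}N\right)^2\left(\frac{\rm TeV}m\right)^3\;,\qquad
B_{\rm vis}\lesssim\frac{85}{24\,c_N}\simeq8.4\times10^{-8}\left(\frac{10^4}N\right)^2\;,
\end{equation}
where we used the MSSM width~\eqref{free}. BBN is affected by decays later than about $0.1$ s~\cite{KKMY}, so it gives no constraint when $\tau$ is a few milliseconds. Two constraints remain on the yield $Y_{3/2}=n_{3/2}/s_{\rm SM}$, where $s_{\rm SM}$ is the entropy density.

First, each visible decay leaves one LSP. The dark matter density is $\rho_{\rm DM}/s_{\rm SM}=4.4\times10^{-10}$ GeV, so these LSPs make up a fraction
\begin{equation}
\label{fchi}
f_\chi=\frac{m_\chi B_{\rm vis}Y_{3/2}}{4.4\times10^{-10}\,{\rm GeV}}\lesssim1.9\times10^5\,Y_{3/2}\left(\frac{m_\chi}{\rm TeV}\right)\left(\frac{10^4}N\right)^2
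\end{equation}
of it.

Second, the energy that enters the throat belongs to a conformal field theory, so it redshifts as radiation. The gravitinos are non-relativistic when they decay, and $s_{\rm SM}\propto t^{-3/2}$ at that time. Therefore
\[
\frac{\rho_{\rm dark}}{s_{\rm SM}^{4/3}}=mY_{3/2}\int_0^\infty\frac{dt}\tau\,e^{-t/\tau}s_{\rm SM}(t)^{-1/3}=\frac{\sqrt\pi}2\,\frac{mY_{3/2}}{s_{\rm SM}(\tau)^{1/3}}\;.
\]
With $g_*=10.75$, the temperature at $t=\tau$ is $T_d=0.86\,{\rm MeV}\,({\rm s}/\tau)^{1/2}$. Dividing by the energy density of one neutrino species gives
\begin{equation}
\label{Neff}
\Delta N_{\rm eff}\simeq7.3\,\frac{mY_{3/2}}{T_d}\simeq2.9\times10^5\,Y_{3/2}\left(\frac{10^4}N\right)\left(\frac{\rm TeV}m\right)^{1/2}\;.
\end{equation}
A larger $g_*$ lowers this slightly.

The production is that of four-dimensional supergravity. For $10^8\,{\rm GeV}\le T_R\le10^{12}$ GeV and a unified gaugino mass $m_{1/2}$, eq.~(3.7) of ref.~\cite{KKMY} implies
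\begin{equation}
\label{yield}
Y_{3/2}\le\left(2.5+1.5\,\frac{m_{1/2}^2}{m^2}\right)\times10^{-12}\left(\frac{T_R}{10^{10}\,{\rm GeV}}\right)\;.
\end{equation}
The description of the MSSM on the $\aD$-branes itself requires $T_R\lesssim\sqrt F$. Table~\ref{tab:bench} compares the yield at this temperature with the allowed one. In each case the gravitino places no limit on $T_R$, and there is room for non-thermal production as well.

\begin{table}[t]
\centering
\begin{tabular}{ccccccc}
\toprule
$m$ & $N$ & $\tau$ & allowed $Y_{3/2}$ & thermal $Y_{3/2}$ & $\sqrt F$ (GeV) & usual limit (GeV)\\
\midrule
$300$ GeV & $3\times10^4$ & $4.8$ ms & $5\times10^{-7}$ & $6\times10^{-10}$ & $3.6\times10^{10}$ & $1\times10^6$\\
$1$ TeV & $10^4$ & $1.2$ ms & $3\times10^{-7}$ & $1\times10^{-9}$ & $6.5\times10^{10}$ & $3\times10^6$\\
$3$ TeV & $2\times10^3$ & $1.1$ ms & $6\times10^{-9}$ & $2\times10^{-9}$ & $1.1\times10^{11}$ & $5\times10^5$\\
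\bottomrule
\end{tabular}
\caption{The allowed yield ensures $\Delta N_{\rm eff}<0.1$ and $f_\chi<0.1$ for any $m_\chi<m$. The thermal yield is the upper bound~\eqref{yield} for $T_R\le\sqrt F$ and $m_{1/2}\le10\,m$. The last column is the weakest BBN limit on $T_R$ among the four spectra in table 2 of ref.~\cite{KKMY}.}
\label{tab:bench}
\end{table}

\subsection{Comments}

\begin{itemize}
\item The MSSM plasma also heats the throat directly. The fraction of its energy lost in this way is of order $N^2(T_R/\Mp)^3$~\cite{HH}, which is below $10^{-14}$ for the cases in the table. When the gravitinos decay, the throat is colder than the plasma and so much colder than $m$. The vacuum rate~\eqref{rate} therefore applies.

\item The LSP is no longer stable, since it can reach the throat through a virtual gravitino. For a neutralino decaying to a photon, appendix~\ref{app:widths} gives a partial lifetime above $4\times10^{30}\,{\rm s}\,(10^4/N)^2({\rm TeV}/m_\chi)^5$. This channel does not prevent it from being the dark matter.

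\item Fluxes readily give a long enough throat. A Klebanov-Strassler throat~\cite{KS} with flux numbers $M$ and $K$ has $N=MK$, and it ends at a redshift $e^{-2\pi K/3g_sM}$~\cite{GKP}. For $g_s=0.1$, $M=20$ and $K=500$, this is below $e^{-500}$. The running of the charge between the string scale and a TeV is about $6\%$.

\item Supersymmetry breaking can, however, generate relevant perturbations that end the throat earlier. Symmetries can forbid such perturbations~\cite{KST}, but we have not shown that they do so in a compact model. Suppose the throat ends at a scale far below $m$ that is not negligible. We expect~\eqref{rate} to hold as long as the KK resonances overlap, while the deposited energy eventually becomes hidden matter. At worst all of it does so at once. The gravitino then counts as a stable relic, and \eqref{yield} allows $T_R\lesssim10^9\,{\rm GeV}\,({\rm TeV}/m)$ for $m_{1/2}\lesssim m$. This is an estimate. The bounds of Sec.~\ref{sec:escape} do not depend on it.
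\end{itemize}

\section{Remarks}
\label{sec:remarks}

A mass term localized on probe branes does not remove gravitinos from our universe. Throats can remove them, at a rate that the D3 tadpole limits and that a single throat makes essentially as large as possible. We add a few remarks on the scope of these results.

\begin{itemize}
\item The sum rule is exact for the operator~\eqref{massop}, which expresses the hypothesis of ref.~\cite{QT} in a general warped background. We have not derived that operator from the full $\aD$-brane action. The strong repulsion found in five dimensions~\cite{GP,GR} occurs at $\epsilon\gg1$ and is consistent with~\eqref{sumrule}.

\item Scenario (1) of ref.~\cite{QT}, in which the gravitino is ultra-light and the superpartners are projected out, is a separate proposal. We have not addressed it.

\item Inequalities~\eqref{bound1} and~\eqref{bound2} concern only the operator in~\eqref{modes}. They therefore also limit the emission of KK gravitons into throats, whether or not supersymmetry is broken at a low scale.

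\item The constant in~\eqref{bound2} is probably not the best one. Eq.~\eqref{cAdS} shows that the best constant is at least $1$, and it would be interesting to find it.
\end{itemize}

\appendix

\section{Proof of the Tadpole Bound}
\label{app:proof}

We use Talenti's symmetrization method~\cite{Talenti}. For a function $f\ge0$ on $U$, let $f^*(r)$ be the non-increasing function on the comparison cone whose level sets $\{f^*>k\}$ have the same volumes as $\{f>k\}$. Two standard facts are needed~\cite{Talenti,LL}. The Hardy-Littlewood inequality states that $\int f_1f_2\le\int f_1^*f_2^*$. The P\'olya-Szeg\H o inequality states that $\int|\nabla f^*|^2\le\int|\nabla f|^2$ if $f$ vanishes on $\partial U$. The proof of the latter uses only the coarea formula and the isoperimetric inequality, so it applies with our constant $\Omega_5$.

\paragraph{Comparison of potentials.}
Suppose that $-\nabla^2f\ge0$ in $U$ and $f\le f_0$ on $\partial U$. Suppose also that the source contained in any set of volume $\Omega_5r^6/6$ is at most $J(r)$. Then
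\begin{equation}
\label{talenti}
f^*(r)\le f_0+\int_r^R\frac{J(r')\,dr'}{\Omega_5r'^5}\;.
\end{equation}
To prove this, let $E_k=\{f>k\}$ for $k>f_0$, and write its volume as $\Omega_5r(k)^6/6$. The set $E_k$ does not reach $\partial U$, so Gauss's law gives $\int_{\partial E_k}|\nabla f|\le J(r)$. The isoperimetric inequality, the Cauchy-Schwarz inequality and the coarea formula give, for almost every $k$,
\[
\Omega_5^2r^{10}\le{\rm Area}(\partial E_k)^2\le\int_{\partial E_k}|\nabla f|\int_{\partial E_k}\frac1{|\nabla f|}\le J(r)\left(-\Omega_5r^5\frac{dr}{dk}\right)\;.
\]
Integrating over $k$, with $r(k)$ non-increasing and at most $R$, yields~\eqref{talenti}.

For the warp factor itself we may take $J=2\kappa^2T_3N=4\Omega_5L^4$ and $f_0=h_0$. This gives
\begin{equation}
\label{hstar}
h^*(r)\le h^\#(r)\;.
\end{equation}

\paragraph{The dispersive bound.}
The function~\eqref{Pi} obeys the variational principle
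\[
\Pi(Q^2)=\max_{f|_{\partial U}=0}\int_U\left[h\,(2f-Q^2f^2)-|\nabla f|^2\right]\;.
\]
Truncating $f$ to the range $0\le f\le1/Q^2$ does not lower the integral. In that range, $2f-Q^2f^2$ is a non-negative increasing function of $f$. Replacing $(h,f)$ by $(h^\#,f^*)$ does not lower the first term, by the Hardy-Littlewood inequality and~\eqref{hstar}. It does not raise the gradient energy, by the P\'olya-Szeg\H o inequality. Hence $\Pi\le\Pi^\#$, which is~\eqref{bound1}.

\paragraph{The bound at a fixed scale.}
Let $P$ project onto the part of the spectrum of $A$ in $[0,s_0]$. By the definition~\eqref{Pi},
\[
\|P1\|^2=\frac{\kappa^2}{8\pi^2}\int_0^{s_0}c(s)\,ds\;.
\]
For a level $k$ to be chosen, let $\theta=\min(1,k/h)$ and $f=A^{-1}\theta$. That is, $-\nabla^2f=\min(h,k)$ in $U$ and $f=0$ on $\partial U$. Since $1=(1-\theta)+Af$ and $\|PA\|\le s_0$,
\begin{equation}
\label{split}
\|P1\|\le\|1-\theta\|+s_0\|f\|\;.
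\end{equation}

First suppose $h_\infty\le0$, so that $h^*\le L^4/r^4$, and choose $k=L^4/r_0^4$. The integrand of $\|1-\theta\|^2$ is $(h-k)^2/h$ for $h>k$ and zero otherwise. It increases with $h$, so
\[
\|1-\theta\|^2\le\Omega_5L^4\int_0^{r_0}r\left(1-\frac{r^4}{r_0^4}\right)^2dr=\frac4{15}\,\Omega_5L^4r_0^2\;.
\]
The rearranged source of $f$ is at most $L^4/\max(r,r_0)^4$. We insert it into~\eqref{talenti} and extend the integral to infinity. With $x=r/r_0$, this gives $f^*\le\varphi$, where
\[
\varphi=\frac{L^4}{12r_0^2}\times
\begin{cases}3-x^2\;,&x\le1\;,\\ 3x^{-2}-x^{-4}\;,&x\ge1\;.\end{cases}
\]
The Hardy-Littlewood inequality then gives
\[
\|f\|^2\le\Omega_5L^4\int_0^\infty r\,\varphi^2dr=\frac{\Omega_5L^{12}}{144\,r_0^2}\left(\frac{19}6+\frac{19}6\right)=\frac{19}{432}\,\frac{\Omega_5L^{12}}{r_0^2}\;.
\]
We substitute both estimates into~\eqref{split} and minimize over $r_0$. The minimum is at $r_0^2\simeq0.41\,L^4s_0$, and
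\[
\|P1\|^2\le4\sqrt{\frac4{15}\cdot\frac{19}{432}}\;\Omega_5L^8s_0=\frac{16}9\sqrt{\frac{19}5}\;\frac{\Omega_5L^8s_0}8\;.
\]
With~\eqref{RL}, this is~\eqref{bound2} without an error term.

If $h_\infty>0$, choose $k=h_\infty+L^4/r_0^4$ with the same $r_0$. The estimate of $\|1-\theta\|$ is unchanged, because $h^\#-k$ is the same as before and $h^\#\ge L^4/r^4$. The source of $f$ gains at most the constant $h_\infty$, so $f^*\le\varphi+h_\infty R^2/12$ and
\[
\|f\|^2\le\Omega_5\int_0^R\left(h_\infty r^5+L^4r\right)\left(\varphi+\frac{h_\infty R^2}{12}\right)^2dr\;.
\]
Since $\varphi\le L^4/4\max(r,r_0)^2$, each new term is either bounded as $r_0\to0$ or grows like $\ln(R/r_0)$. The leading term grows like $1/r_0^2\propto1/s_0$. The relative correction is thus $O(s_0\ln s_0)$, with a coefficient depending only on $L$, $R$ and $h_0$. This completes the proof.

\section{Two Decay Widths}
\label{app:widths}

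\paragraph{Decay to free multiplets.}
For an on-shell gravitino, the coupling to a massless chiral multiplet $(\phi,\eta)$ is $(\sqrt2/\Mp)\,\partial^\mu\phi^*\,\bar\psi_\mu P_L\eta+{\rm h.c.}$, up to a phase. Let $p$, $k$ and $q$ be the momenta of the gravitino, the scalar and the fermion. In the rest frame $|\vec k|=m/2$, and the spin-$3/2$ polarization sum contracted with $k^\mu k^\nu$ is $\frac23|\vec k|^2(\gamma\cdot p+m)$. The squared amplitude, summed over spins, is
\[
\frac2{\Mp^2}\cdot\frac{m^2}6\cdot2\,p\cdot q=\frac{m^4}{3\Mp^2}\;.
\]
We average over four spin states, multiply by $1/16\pi m$, and add the charge conjugate channel. The width is $m^3/96\pi\Mp^2$. A vector multiplet gives $m^3/32\pi\Mp^2$ (see e.g.\ ref.~\cite{Co}). For $N_V$ vector and $N_\phi$ chiral multiplets,
\begin{equation}
\label{free}
\Gamma=\frac{3N_V+N_\phi}{24}\,\frac{m^3}{4\pi\Mp^2}\;.
\end{equation}
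The prefactor is the central charge $c$ of the free theory. For $\mathcal N=4$ Yang-Mills theory at large $N$ it equals $N^2/4$, in agreement with~\eqref{rate} and~\eqref{cAdS} for $\Omega_5=\pi^3$. For the MSSM, $N_V=12$ and $N_\phi=49$ give $c=85/24$.\footnote{The coefficient $1/384\pi$ per chiral multiplet is often quoted (e.g.\ in ref.~\cite{Co}), and it leads to an MSSM width of $193\,m^3/384\pi\Mp^2$. The direct calculation and the match to the throat both give $1/96\pi$, and hence $85\,m^3/96\pi\Mp^2$.}

\paragraph{Decay of the neutralino.}
A neutralino decays to a photon and a spin-$3/2$ state of squared mass $s$ and unit coupling with the width~\cite{KKMY}
\[
\Gamma_0(s)=\frac{|U_{\tilde\gamma}|^2m_\chi^5}{48\pi\Mp^2s}\,(1-x)^3(1+3x)\;,\qquad x=\frac s{m_\chi^2}\;,
\]
where $U_{\tilde\gamma}$ is its photino component. The density of squared couplings follows from the imaginary part of~\eqref{prop}. Adding the eigenvalues $\pm\sqrt s$, it is
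\[
\frac{c_N}{8\pi^2\Mp^2}\,\frac{s\,(m^2+s)}{(m^2-s)^2}\,ds\;,\qquad s<m^2\;.
\]
This decreases with $m$, so the largest width for $m>m_\chi$ is found as $m\to m_\chi$. Therefore
\[
\Gamma(\chi\to\gamma+{\rm throat})\le\frac{c_Nm_\chi^5}{384\pi^3\Mp^4}\int_0^1(1-x^2)(1+3x)\,dx=\frac{17\,c_N\,m_\chi^5}{4608\,\pi^3\Mp^4}\;,
\]
which gives the lifetime quoted in Sec.~\ref{sec:cosmo}.

\end{document}
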